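\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}

\title{A Uniform Inhomogeneous Hall's Ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For $\alpha$ irrational and $\beta$ real, the quantities
\[
\cM_+(\alpha,\beta)=\liminf_{q\to\infty}q\|q\alpha-\beta\|,\qquad
\cM(\alpha,\beta)=\liminf_{|q|\to\infty}|q|\,\|q\alpha-\beta\|
\]
are the one-sided and two-sided constants of approximation to $\beta$ by
multiples of $\alpha$; here $\|t\|$ is the distance from $t$ to $\Z$. As
$\beta$ varies, their values make up the spectra $\cS_+(\alpha)$ and
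$\cS(\alpha)$. Since $\cM(\alpha,\beta)$ is the smaller of the two numbers
$\cM_+(\alpha,\pm\beta)$, we have $\cS(\alpha)\subset\cS_+(\alpha)$.

Crisp, Moran and Pollington \cite[Theorem 1]{CrMP} proved that
$\cS_+(\alpha)$ always contains a \emph{Hall's ray}, an interval
$[0,\mu_\alpha]$ with $\mu_\alpha>0$. When $\alpha$ has bounded partial
quotients, the length given by their proof tends to zero as the bound grows.
We show that one interval serves for every $\alpha$.

\begin{thm}\label{thm:1}
There is an absolute constant $\mu>0$ such that
$[0,\mu]\subset\cS(\alpha)\subset\cS_+(\alpha)$ for every irrational $\alpha$.
\end{thm}

The same is true in all dimensions. Let $A$ be a real $m\times n$ matrix, give
$\R^n$ and $\R^m$ any norms, and put
\[
\cM(A,b)=\liminf_{q\in\Z^n,\ |q|\to\infty}\ \min_{p\in\Z^m}|q|^n|Aq-p-b|^m .
\]
This is infinite for trivial reasons unless $b$ lies in the closure $G(A)$ of
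$A\Z^n+\Z^m$. We therefore define
\[
\cS(A)=\{\cM(A,b):b\in G(A)\}\subset[0,\infty],\qquad \cM(A)=\sup\cS(A).
\]
The analogue of irrationality is the condition $G(A)=\R^m$.

\begin{thm}\label{thm:2}
There is $\kappa=\kappa(m,n)>0$ such that, for every $m\times n$ matrix $A$ and
every choice of norms, $\cS(A)$ is closed and
\[
[0,\kappa\cM(A)]\subset\cS(A)\subset[0,\cM(A)].
\]
If $G(A)=\R^m$, then $\cM(A)$ is at least a positive constant depending only on
$m$, $n$ and the norms.
\end{thm}

Thus the ray always has the largest possible order of magnitude. One would like
it to be the whole spectrum, and for most matrices it is. Recall that $A$ is
\emph{badly approximable} if $|q|^n|Aq-p|^m$ is bounded away from zero for
integer vectors $p$ and $q\ne0$. It is \emph{singular} if, for each $\epsilon>0$
and all large $T$, the system $0<|q|\le T$, $|Aq-p|\le\epsilon T^{-n/m}$ has an
integer solution.

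\begin{thm}\label{thm:3}
If $G(A)=\R^m$ and $A$ is not badly approximable, then $\cS(A)=[0,\cM(A)]$. If
moreover $A$ is singular, then $\cS(A)=[0,\infty]$.
\end{thm}

Neither hypothesis in the first statement can be omitted. Pinner and Wolczuk
\cite{PW} give quadratic irrationals $\alpha$ for which the set of values
$\cM(\alpha,\beta)$, $\beta\notin\Z+\Z\alpha$, has gaps. With supremum norms,
the spectrum of $\operatorname{diag}(\alpha,0)$ consists of the squares of these
values, so it has gaps too. We do not determine the best values of $\mu$ and
$\kappa$. Those given by the proof are effective but very small.

\subsection{History}
The original ray is that of Hall \cite{Hall} in the Lagrange spectrum; see
\cite{CF} for the classical theory. Cusick, Moran and Pollington \cite{CuMP}
carried Hall's method over to the one-sided spectrum of the golden ratio.
Pinner and Wolczuk \cite{PW} showed that, when the negative continued fraction
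of $\alpha$ is $a,a,a,\dots$, the two-sided ray has length
$\frac14(1-O(a^{-1/2}))$. The general irrational is treated in \cite{CrMP}.
Theorem 4 of that paper states that $\cS_+(\alpha)$ is an interval when the
partial quotients are unbounded, and it is the model for our
Theorem~\ref{thm:3}.

The size of the supremum is classical. Khintchine \cite{Kh} showed that
$\sup_\beta\cM(\alpha,\beta)$ is bounded below independently of $\alpha$. The
extension to matrices, and the connection between singularity and an infinite
supremum, go back to Khintchine and Jarn\'\i k; see \cite[Chapter V]{Ca}. Later
work on a fixed matrix has mostly been metrical. For instance, the targets with
$\cM(A,b)>0$ have full Hausdorff dimension \cite{BHKV}, and Kim and Neckrasov
\cite{KN} determine whether $\cM(A,b)$ is almost everywhere $0$ or almost
everywhere $\infty$. Cheung, Wang and Zhang \cite{CWZ} have found a ray in the
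two-dimensional homogeneous spectrum, where it is the matrix that varies. We
know of no earlier ray for a general fixed matrix.

We use no digit expansions. Instead we keep a target away from the orbit by
means of a lacunary sequence of dual vectors, as in \cite[Chapter V]{Ca},
\cite{BL} and \cite{BHKV}. Hall's theorem on Cantor sets is replaced by a
construction in the spirit of Schmidt's game \cite{Sch}, carried out on the
boundary of the forbidden region. The small steps of Section~\ref{sec:unb}
develop the idea in \cite[\S5]{CrMP} of altering one digit at a large partial
quotient. The proof that the spectrum is closed imitates the usual one for the
Lagrange spectrum \cite{CF}.

\section{The lattice and its dual}\label{sec:lat}

It is convenient to allow any lattice and any exponent. Let $X$ and $Y$ be
non-zero finite-dimensional real normed spaces, let $d=\dim(X\times Y)$, and let
$\tau>0$. Let $\Lambda$ be a lattice in $X\times Y$ \emph{whose projection
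$\Gamma$ to $Y$ is dense}. We write $\equiv$ for congruence modulo $\Lambda$.
For $w=(x_w,y_w)\in X\times Y$ and $b\in Y$ put
\[
N(w)=|x_w|^\tau|y_w|,\qquad \Lambda_b=\Lambda+(0,b),
\]
\[
F_S(b)=\inf\{N(w):w\in\Lambda_b,\ |x_w|\ge S\},\qquad
M(b)=\lim_{S\to\infty}F_S(b).
\]
The spectrum of $\Lambda$ is $\Sigma=\{M(b):b\in Y\}$.

For $v\in\Lambda$ we have $\Lambda_{b+y_v}=\Lambda_b-(x_v,0)$, so $M$ is
constant on cosets of $\Gamma$. The function $F_S$ is upper semicontinuous. It
vanishes at $-y_v$ whenever $v\in\Lambda$ and $|x_v|\ge S$, and hence on a dense
set. Since $\Gamma$ is dense and $(X\times Y)/\Lambda$ is compact, for each
$r>0$ there is $R(r)$ with
\begin{equation}\label{eq:dense}
X\times Y=\Lambda+\{(x,y):|x|\le R(r),\ |y|\le r\}.
\end{equation}

Let $\Lambda^*$ be the lattice of linear forms that are integral on $\Lambda$.
For a linear form $u$, let $D(u)$ and $Q(u)$ be the norms of its restrictions to
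$X$ and $Y$. The density of $\Gamma$ implies that $D(u)>0$ for non-zero
$u\in\Lambda^*$. For $T>0$, the norm dual to $|w|_T=\max(|x_w|/T,\,T^\tau|y_w|)$
is
\[
\ell_u(T)=D(u)T+Q(u)T^{-\tau}.
\]
Consequently
\begin{equation}\label{eq:basic}
\|u(z)\|\le\ell_u(|x_w|)\max(1,N(w))
\qquad(u\in\Lambda^*,\ w\equiv z,\ x_w\ne0).
\end{equation}
Define
\[
\lambda(T)=\min_{0\ne u\in\Lambda^*}\ell_u(T),\qquad
\delta=\limsup_{T\to\infty}\lambda(T).
\]
The theorems of the introduction will be deduced from the following one.

\begin{thm}\label{thm:4}
There are positive constants $\delta_0$ and $H$, depending only on $d$ and
$\tau$, with the following properties.
\begin{enumerate}
\item If $\delta=0$, then $\Sigma=[0,\infty]$.
\item If $\delta>0$, then $\Sigma$ is closed and
$[0,(\delta_0/\delta)^{1+\tau}]\subset\Sigma\subset[0,(3H/\delta)^{1+\tau}]$.
\item If $\liminf_{T\to\infty}\lambda(T)=0$, then $\Sigma$ is an interval.
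\end{enumerate}
\end{thm}

Dividing the norm of $Y$ by $c$ divides $M$ by $c$. It replaces $\lambda(T)$ by
$c'\lambda(T/c')$, where $c'=c^{1/(1+\tau)}$, and so multiplies $\delta$ by
$c'$. In showing that a given $c\in(0,\infty)$ lies in $\Sigma$ we may therefore
assume that $c=1$.

The constant $H$ comes from a standard transference lemma.

\begin{lem}\label{lem:trans}
There is $H=H(d)\ge1$ such that the following hold for any lattice $\Lambda$ in
a normed space of dimension $d$.
\begin{enumerate}
\item If every non-zero element of $\Lambda^*$ has norm at least $\lambda$, then
every point is within $H/\lambda$ of $\Lambda$.
\item If a linear form $\phi$ is at distance at least $\frac12$ from
$\Lambda^*$, then some $v\in\Lambda$ has $|v|\le H$ and
$\|\phi(v)\|\ge\frac14$.
\end{enumerate}
\end{lem}

\begin{proof}
By John's theorem and Hermite reduction, for a suitable $H$ there are dual bases
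$(v_i)$ of $\Lambda$ and $(u_i)$ of $\Lambda^*$ with $|u_i||v_i|\le H/d$. Since
$z=\sum u_i(z)v_i$, part (1) follows from $\dist(z,\Lambda)\le\sum|v_i|$.
Similarly
\[
\tfrac12\le\dist(\phi,\Lambda^*)\le\sum_i\|\phi(v_i)\|\,|u_i|
\le H\max_i\frac{\|\phi(v_i)\|}{|v_i|}.
\]
For an index attaining the maximum, take
$v=\lfloor1/(2\|\phi(v_i)\|)\rfloor v_i$.
\end{proof}

The upper bound in Theorem~\ref{thm:4}(2) follows at once. Let
$0<\delta'<\delta$ and $R=H/\delta'$. For arbitrarily large $T$, every point is
within $R$ of $\Lambda_b$ in the norm $|\cdot|_T$. Applying this to a point
$(x,0)$ with $|x|=2RT$ gives $w\in\Lambda_b$ with $RT\le|x_w|\le3RT$ and
$|y_w|\le RT^{-\tau}$. Hence $M(b)\le(3R)^{1+\tau}$.

\section{Best approximations in the dual lattice}\label{sec:best}

In this section $\delta<\infty$. We construct a substitute for the sequence of
convergents. Given $u_1,u_2,\ldots\in\Lambda^*$, we abbreviate $D(u_k)$,
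$Q(u_k)$ and $\ell_{u_k}$ to $D_k$, $Q_k$ and $\ell_k$.

\begin{lem}\label{lem:lac}
For each $K>1$ there are $u_1,u_2,\ldots\in\Lambda^*$, each attaining
$\lambda(T)$ for some $T$, such that
\[
Q_{k+1}\ge KQ_k>0,\qquad D_{k+1}\le D_k/K,
\]
and $\min_k\ell_k(T)\le K\lambda(T)$ for all large $T$.
\end{lem}

\begin{proof}
Choose $T_1$ with $\lambda(T)\le\delta+1$ for $T\ge T_1$. Consider the forms that
attain $\lambda(T)$ for some $T\ge T_1$, keeping one for each value of the pair
$(D,Q)$. A form attaining $\lambda(T)$ has $0<D\le(\delta+1)/T$. So there are
infinitely many of these forms, and finitely many with $Q$ below any bound. None
is at least as good as another in both $D$ and $Q$. They can therefore be listed
with $Q$ increasing to infinity and $D$ decreasing to zero. Discard the first if
it has $Q=0$; this affects only a bounded range of $T$.

Go forward through the list, keeping the first term and then keeping a term as
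soon as its $D$ is at most $1/K$ times that of the last term kept. For each
original term $u$ there is a kept term $u'$ with $D(u')\le KD(u)$ and
$Q(u')\le Q(u)$.

Now go backward from the $j$th term of the new list in the same way, using $Q$
in place of $D$. For each $u'$ among the first $j$ terms there is a kept term
$u''$ with $Q(u'')\le KQ(u')$ and $D(u'')\le D(u')$. Let $j\to\infty$ along a
subsequence on which each term is eventually always kept or always discarded.
Each $u'$ has only finitely many candidates for $u''$, so the last property
survives in the limit. Finally $\ell_{u''}\le K\ell_u$.
\end{proof}

The next lemma lets us alter $u_k(0,b)$ modulo $1$ with little effect on the
other $u_j(0,b)$, and without leaving the coset $b+\Gamma$.

\begin{lem}\label{lem:shift}
For each $k$ there is $(x_k,y_k)\in\Lambda$ with $|x_k|\le H/D_k$,
$|y_k|\le H/Q_k$,
\[
\|u_k(0,y_k)\|\ge\tfrac14,\qquad\text{and}\qquad
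\|u_j(0,y_k)\|\le HK^{-|j-k|}\quad(j\ne k).
\]
\end{lem}

\begin{proof}
Use the norm $D_k|x|+Q_k|y|$ and the form $\phi(x,y)=u_k(0,y)$. Suppose that
$u\in\Lambda^*$ is at distance less than $\frac12$ from $\phi$. This means that
$D(u)<D_k/2$ and $Q(u_k-u)<Q_k/2$. Then $u$ and $u_k-u$ are non-zero, and
$\ell_u(T)+\ell_{u_k-u}(T)<2\ell_k(T)$ for every $T$. This is impossible, as
$u_k$ attains $\lambda(T)$ for some $T$. Lemma~\ref{lem:trans}(2) now gives the
first three inequalities. For the last,
$\|u_j(0,y_k)\|=\|u_j(x_k,0)\|\le H\min(Q_j/Q_k,\,D_j/D_k)$.
\end{proof}

\section{Calculation of $M(b)$ by successive corrections}\label{sec:calc}

We obtain elements of $\Sigma$ from the following criterion.

\begin{lem}\label{lem:crit}
Let $0\le c<\infty$, let $\nu_j\to0$, and let $\cR_1,\cR_2,\dots$ be non-empty
subsets of $Y$. Suppose that, for each $j$ and each $b\in\cR_j$, the following
holds for all large $S$: there are $b'\in\cR_{j+1}$, arbitrarily close to $b$,
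with $|F_S(b')-c|<\nu_j$. Then $c\in\Sigma$.
\end{lem}

\begin{proof}
Start with $b_1\in\cR_1$ and a number $S_1\ge1$ that is large enough for $b_1$.
Given $b_j$ and $S_j$, choose $b_{j+1}\in\cR_{j+1}$ with
\[
|b_{j+1}-b_j|<2^{-j}S_j^{-\tau},\qquad |F_{S_j}(b_{j+1})-c|<\nu_j .
\]
Then choose $S_{j+1}>S_j+1$ large enough for $b_{j+1}$, and so large that some
$w\in\Lambda_{b_{j+1}}$ has $S_j\le|x_w|<S_{j+1}$ and $N(w)<c+\nu_j$. The limit
$b$ of the $b_j$ satisfies $|b-b_{j+1}|\le2^{-j}S_{j+1}^{-\tau}$. So the infimum
of $N(w)$ over $w\in\Lambda_b$ with $S_j\le|x_w|<S_{j+1}$ is within
$\nu_j+2^{-j}$ of $c$. Hence $M(b)=c$.
\end{proof}

Taking $\cR_j=Y$ shows that $0\in\Sigma$.

\begin{lem}\label{lem:closed}
If $\delta>0$, then $\Sigma$ is closed.
\end{lem}

\begin{proof}
We know that $\Sigma$ is bounded. Let $c_j=M(\beta_j)\to c$. By
Lemma~\ref{lem:trans}(1) there is a sequence $T_i\to\infty$ such that
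$(0,\beta_j)\equiv(T_ix_{ij},T_i^{-\tau}y_{ij})$, with $(x_{ij},y_{ij})$ bounded
independently of $i$ and $j$. Passing to a subsequence of $i$, we may assume
that $(x_{ij},y_{ij})$ converges as $i\to\infty$, for each $j$. Passing to a
subsequence of $j$, we may assume that the $j$th and $(j+1)$th limits differ by
less than $t_j=2^{-j}$ in each component.

Put $\cR_j=\beta_j+\Gamma$ and let $b\in\cR_j$. Since
$(0,b)\equiv(0,\beta_j)+(x,0)$ for a fixed $x$, for all large $T=T_i$ we have
\[
(0,b)\equiv(0,\beta_{j+1})+(x',y'),\qquad |x'|\le t_jT,\quad|y'|\le t_jT^{-\tau}.
\]
Let $b'=b-y'$. Then $\Lambda_{b'}=\Lambda_b-(0,y')=\Lambda_{\beta_{j+1}}+(x',0)$,
and $b'\in\cR_{j+1}$. Using the first description of $\Lambda_{b'}$ when
$|x_w|\le T$ and the second when $|x_w|\ge T$, we get
\[
\min\bigl(F_S(b)-t_j,\ (1+t_j)^{-\tau}F_{T/2}(\beta_{j+1})\bigr)
\le F_S(b')\le c_{j+1}.
\]
For large $S$ and $T$ we have $F_S(b)>c_j-t_j$ and
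$F_{T/2}(\beta_{j+1})>c_{j+1}-t_j$. So Lemma~\ref{lem:crit} applies with a
suitable sequence $\nu_j\to0$.
\end{proof}

\section{The Unbounded Case}\label{sec:unb}

Here we treat the analogue of unbounded partial quotients.

\begin{thm}\label{thm:unb}
If $\delta>0$ and $\liminf_{T\to\infty}\lambda(T)=0$, then $\Sigma$ is an
interval.
\end{thm}

By scaling, it is enough to derive a contradiction from the assumption that
$M(\beta)>1$ for some $\beta$ while $1\notin\Sigma$. The hypothesis of
Lemma~\ref{lem:crit} then fails for $c=1$, $\nu_j=1/j$ and
$\cR_j=\beta+\Gamma$. So there are $b\in\beta+\Gamma$, $S\ge1$ and $\nu>0$ such
that, with
\[
f(y)=F_S(b+y),\qquad B=\{y\in Y:|y|<\nu\},
\]
we have $f(0)>1$, and $f$ takes no value in $(1-\nu,1+\nu)$ on $\Gamma\cap B$.
Let $P=\{y\in\Gamma\cap B:f(y)\ge1\}$. Then $0\in P$, and $f\ge1+\nu$ on $P$.

\begin{defn}
A subspace $E$ of $Y$ is \emph{free} if $\Gamma\cap E$ is dense in $E$ and
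$f\ge1+\nu$ on $(P+E)\cap B$.
\end{defn}

The zero subspace is free. The space $Y$ is not, because $f$ vanishes on a dense
set. Fix a free subspace $E$ of maximal dimension. Fix also $C_1\ge S$ with
$(1+1/C_1)^\tau\le1+\nu$. The first lemma shows that a step out of $P$ is
detected at a controlled scale.

\begin{lem}\label{lem:step}
Let $y\in P$ and $v\in\Lambda$, and write $y_v=e+h$ with $e\in E$. Suppose that
$y+e\in B$ and $y+y_v\in B\setminus P$. Then some $w\in\Lambda_{b+y+y_v}$
satisfies
\[
N(w)<1,\qquad |x_w|^\tau|h|>\nu,\qquad |x_w|\le C_1(1+|x_v|).
\]
\end{lem}

\begin{proof}
As $f(y+y_v)<1$, there is $w\in\Lambda_{b+y+y_v}$ with $N(w)<1$ and
$|x_w|\ge S$. The point $w-(0,h)$ lies in $\Lambda_{b+y+e}$, and
$f(y+e)\ge1+\nu$. This gives the second inequality. The point $w+(x_v,0)$ lies
in $\Lambda_{b+y}$. If the third inequality failed, this point would have
$|x_w+x_v|\ge S$ and $N<1+\nu$, contrary to $y\in P$.
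\end{proof}

Next, the maximality of $E$ forces $\Lambda$ to be badly approximable modulo $E$.

\begin{lem}\label{lem:max}
There is $t>0$ such that $y_v\in E$ for every $v\in\Lambda$ satisfying
\begin{equation}\label{eq:small}
|y_v|<t,\qquad(1+|x_v|)^\tau\dist(y_v,E)<t.
\end{equation}
\end{lem}

\begin{proof}
Let $E_t$ be the span of the $y_v$ for which \eqref{eq:small} holds. It contains
$E$, since $\Gamma\cap E$ is dense in $E$. It decreases with $t$, so it equals a
fixed subspace $E'$ for all small $t$. It suffices to show that $E'$ is free.

For each small $t$, choose a basis $(e_i)$ of $E'$ from among these $y_v$. Its
elements are shorter than $t$, so $\Gamma\cap E'$ is dense in $E'$. Let $y\in P$
and $y'=y+\sum a_ie_i\in B$. Consider the points $y+\sum\lfloor sa_i\rfloor e_i$
for $0\le s\le1$. Changing one coefficient at a time, we obtain a walk from $y$
with steps $\pm e_i$. It stays within $dt$ of the segment $[y,y']$ and ends
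within $dt$ of $y'$. For small $t$, the $t$-neighbourhood of the walk lies in
$B$.

Write each step as $e+h$, with $e\in E$ and $|h|$ minimal. If a step left $P$,
Lemma~\ref{lem:step} and \eqref{eq:small} would give $\nu<C_1^\tau t$, which is
false for small $t$. So $y'$ is a limit of points of $P$, and upper
semicontinuity gives $f(y')\ge1+\nu$.
\end{proof}

\begin{lem}\label{lem:cover}
There is $R$ with the following property. For each $r>0$ and all large $T$,
every point of $X\times Y$ is congruent to a point $(x,e+h)$ with
\[
|x|\le RT,\qquad e\in E,\quad|e|\le r,\qquad|h|\le RT^{-\tau}.
\]
\end{lem}

\begin{proof}
Let $\Lambda_E=\Lambda\cap(X\times E)$ and let $L$ be its real span. The
projection of $\Lambda_E$ is dense in $E$. So, as in \eqref{eq:dense}, there is
$R_E(r)$ with
\begin{equation}\label{eq:denseE}
L=\Lambda_E+\{(x,e)\in L:|x|\le R_E(r),\ |e|\le r\}.
\end{equation}
The image $\overline\Lambda$ of $\Lambda$ is a lattice in the non-zero space
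$Z=(X\times Y)/L$. Give $Z$ the quotient of the norm $|\cdot|_T$. By
\eqref{eq:denseE}, it suffices to show that the covering radius of
$\overline\Lambda$ is bounded as $T\to\infty$.

Take $t$ from Lemma~\ref{lem:max} and fix $t'>0$ with $(2t')^\tau t'<t$. By
\eqref{eq:denseE}, an element of $\overline\Lambda$ of norm at most $t'$ is the
image of some $v\in\Lambda$ with
\[
|x_v|\le R_E(t/2)+t'T,\qquad|y_v|\le t/2+t'T^{-\tau},\qquad
\dist(y_v,E)\le t'T^{-\tau}.
\]
For large $T$ this implies \eqref{eq:small}, so $v\in\Lambda_E$. Hence all the
successive minima of $\overline\Lambda$ are at least $t'$.

Fix bases of $X$ and $Y$, and multiply them by $T$ and $T^{-\tau}$ respectively.
The volume of the unit ball of $Z$ is comparable to the largest determinant
formed from the images of $\dim Z$ of these vectors. Each such determinant is a
constant times a power of $T$. So the volume is comparable to $T^a$ for some
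real $a$, and that of the dual ball is comparable to $T^{-a}$.

The lattice dual to $\overline\Lambda$ is a subgroup of $\Lambda^*$, with the
norm $\ell_u(T)$. If $a<0$, Minkowski's first theorem would give
$\lambda(T)\to0$, contrary to $\delta>0$. Thus $a\ge0$. By Minkowski's second
theorem, the product of the successive minima of $\overline\Lambda$ is bounded.
Hence each of them is bounded, and so is the covering radius.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unb}]
Put $r=\nu/10$, and fix $s\ge1$ with $3^\tau R^{1+\tau}<s^\tau$. Take $T$ large
with $\lambda(T)$ small, and let $u$ attain $\lambda(T)$. Implied constants
below are independent of $T$.

Apply Lemma~\ref{lem:cover} to a point at which $u=\frac12$. Since
$|u(x,h)|\le R\lambda(T)\le\frac14$, we obtain $e\in E$ with $|e|\le r$ and
$|u(0,e)|\ge\frac14$. So $u$ maps the segment from $(0,b-e)$ to $(0,b+e)$ onto
an interval of length at least $\frac12$. By density there is $y\in\Gamma\cap E$
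with
\begin{equation}\label{eq:fifth}
|y|\le2r,\qquad\|u(0,b+y)\|>\tfrac15 .
\end{equation}
As $E$ is free, $y\in P$.

We now find a step out of $P$. Applying Lemma~\ref{lem:cover} to $(-x,b+y)$,
where $|x|=2RT$, gives a point $(x_1,e_1+h_1)\in\Lambda_{b+y}$ with
\[
RT\le|x_1|\le3RT,\qquad e_1\in E,\quad|e_1|\le r,\qquad|h_1|\le RT^{-\tau}.
\]
Applying it to $(0,h_1)$, with $sT$ in place of $T$, gives $v\in\Lambda$ with
$y_v=e_2+h_2-h_1$ and
\[
|x_v|\le RsT,\qquad e_2\in E,\quad|e_2|\le r,\qquad|h_2|\le R(sT)^{-\tau}.
\]
For large $T$, the points $y+e_2$, $y+y_v$ and $y'=y+y_v-e_1-e_2$ all lie in
$B$. Now $(x_1,h_2)\in\Lambda_{b+y'}$, and $N(x_1,h_2)<1$ by the choice of $s$.
So $f(y')<1$. As $E$ is free, it follows that $y+y_v\notin P$.

Lemma~\ref{lem:step}, with $h=h_2-h_1$, gives $w\in\Lambda_{b+y+y_v}$ such that
$N(w)<1$ and $|x_w|/T$ lies between two positive constants. By
\eqref{eq:basic}, $\|u(0,b+y+y_v)\|=O(\lambda(T))$. Also
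$\|u(0,y_v)\|=\|u(x_v,0)\|=O(\lambda(T))$. For small $\lambda(T)$ these
contradict \eqref{eq:fifth}.
\end{proof}

\section{The General Case}\label{sec:gen}

We fix the following constants, which depend only on $\tau$ and $d$:
\begin{gather*}
C=2+6\tau^{-1}2^{1/\tau}+6\tau2^\tau,\qquad \theta=\frac1{128C},\qquad
\gamma=\frac{\theta^2}{12},\qquad \omega=100^{\max(1,1/\tau)},\\
\epsilon=\gamma\omega^{-1-\tau},\qquad K=1+\frac{4H}{\gamma},\qquad
\delta_0=\frac{\epsilon}{K}.
\end{gather*}
Assume that $\delta<\delta_0$. Our aim is to show that $1\in\Sigma$. Take
$(u_k)$ from Lemma~\ref{lem:lac}. There is then $T_0>0$ such that
\begin{equation}\label{eq:level}
\min_k\ell_k(T)\le\epsilon\qquad(T\ge T_0).
\end{equation}
The main step is to find a translate of $\Lambda$ that touches the hypersurface
$N=1$ without crossing it. It occupies the next two subsections.

\begin{thm}\label{thm:contact}
For any $k_0$ and $S$ there is $z\in X\times Y$ such that:
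\begin{enumerate}
\item $N(w)\ge1$ for all $w\equiv z$ with $|x_w|\ge T_0$;
\item $N(w)=1$ for some $w\equiv z$ with $|x_w|\ge S$;
\item $\|u_k(z)\|\ge3\gamma$ for all $k\le k_0$ and for all large $k$.
\end{enumerate}
\end{thm}

\subsection{Choice of a scale}

\begin{lem}\label{lem:scale}
There are arbitrarily large $T_*$ such that, for every $T\ge T_0$, some $j$
satisfies $\ell_j(T)\le\min(\epsilon,\ell_j(T_*))$.
\end{lem}

\begin{proof}
The compact sets $J_k=\{T\ge T_0:\ell_k(T)\le\epsilon\}$ form a locally finite
cover of $[T_0,\infty)$. Go through them in order, deleting each one that is
covered by the others still present. This leaves an infinite subcover, each
member $J_k$ of which has a non-empty part $J_k'$ meeting no other member. Take
such a $k$ large, and let $T_*$ maximise $\ell_k$ on the closure of $J'_k$.

If $T\in J_k'$, take $j=k$. Otherwise $T$ lies in another member $J_j$. Since
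$\ell_j>\epsilon$ on $J'_k$, we then have
$\ell_j(T_*)\ge\epsilon\ge\ell_j(T)$.
\end{proof}

Fix such a $T_*$. Let $k_-$ be the first index with $D_kT_*\le\frac14$, and let
$k_+$ be the last with $Q_kT_*^{-\tau}\le\frac14$. By \eqref{eq:level},
$k_-\le k_+$. Since $k_-\to\infty$ with $T_*$, we may assume that
$T_*\ge2S$, that $k_->\max(1,k_0)$, and that $\gamma/D_{k_--1}\ge\omega T_0$.

Divide the norm of $X$ by $T_*$ and multiply that of $Y$ by $T_*^\tau$. This
leaves $N$ unchanged and replaces $\ell_k(T)$ by $\ell_k(TT_*)$. Until
Theorem~\ref{thm:contact} is proved we use the new norms, rescaling $T_0$
accordingly. Thus $T_*=1$. We write $u_\pm$, $D_\pm$, $Q_\pm$ for the terms of
index $k_\pm$, and define $T_\pm$ by
\[
D_{k_--1}T_-=\gamma,\qquad Q_{k_++1}T_+^{-\tau}=\gamma .
\]
Then $\omega T_0\le T_-<\frac18$ and $T_+>8^{1/\tau}$.

\begin{lem}\label{lem:pm}
\begin{enumerate}
\item If $T_0\le T\le T_-$ or $T\ge T_+$, then $\ell_j(T)\le2\gamma$ for some
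$j\notin[k_-,k_+]$.
\item We have $D_+T_+\le Q_+/50$ and $Q_-T_-^{-\tau}\le D_-/50$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $j$ with $\ell_j(T)\le\epsilon$, and suppose that $j\in[k_-,k_+]$. If
$T\ge T_+$, then $\ell_{k_++1}(T)\le D_jT+\gamma\le2\gamma$. If $T\le T_-$, then
$\ell_{k_--1}(T)\le\gamma+Q_jT^{-\tau}\le2\gamma$.

(2) Apply Lemma~\ref{lem:scale} with $T=\omega T_+$. The resulting $j$ is at
most $k_+$, because $Q_{k_++1}T^{-\tau}=\gamma\omega^{-\tau}>\epsilon$. Also
$D_jT\le D_j+Q_j$ and $T\ge2$, so $D_jT\le2Q_j$. As $D_k/Q_k$ decreases,
$D_+T_+\le2Q_+/\omega$.

Now apply the lemma with $T=T_-/\omega$. Here $j\ge k_-$, because
$D_{k_--1}T=\gamma/\omega>\epsilon$. Also $Q_jT^{-\tau}\le D_j+Q_j$ and
$T^{-\tau}\ge2$, so $Q_jT^{-\tau}\le2D_j$. Hence
$Q_-T_-^{-\tau}\le2D_-/\omega^\tau$.
\end{proof}

\subsection{A point of contact}

Give $X\times Y$ the norm $\max(|x|,|y|)$. Call $w$ a \emph{witness} for $z$ if
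\[
w\equiv z,\qquad N(w)<1,\qquad T_-<|x_w|<T_+ .
\]
Let $O$ be the open set of points that have a witness, and put
$\Delta(z)=\dist(z,O)$. Choose unit vectors $x_0\in X$ and $y_0\in Y$ with
$u_-(x_0,0)=D_-$ and $u_+(0,y_0)=Q_+$. Put $z_0=(x_0,y_0)$.

\begin{lem}\label{lem:local}
If $|z-z_0|\le\frac14$, then every witness $w$ for $z$ has
$\frac12<|x_w|<2^{1/\tau}$. Moreover $\Delta(\frac78z_0)=0$ and
$\Delta(\frac98z_0)\ge\frac1{16}$.
\end{lem}

\begin{proof}
Let $|z-z_0|\le\frac14$, and suppose also that $|z-tz_0|\le r$. We use
Lemma~\ref{lem:pm}(2), together with $Q_+,D_-\le\frac14$. These give
$|u_\pm(z)|<\frac12$ and
\[
u_+(z)\ge Q_+(t-r-\tfrac1{40}),\qquad u_-(z)\ge D_-(t-r-\tfrac1{40}).
\]
Let $w$ be a witness for $z$. If $|x_w|\ge1$, then
$|u_+(w)|\le Q_+(\frac1{50}+|x_w|^{-\tau})<\frac12$. Since $u_+(w)-u_+(z)$ is an
integer, it is zero. If $|x_w|\le1$, then $|y_w|<T_-^{-\tau}$, so
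$|u_-(w)|\le D_-(|x_w|+\frac1{50})<\frac12$, and likewise $u_-(w)=u_-(z)$. In
either case
\[
1\ge\min(|x_w|,|x_w|^{-\tau})>t-r-\tfrac1{16}.
\]
Taking $t=1$ and $r=\frac14$ gives the first statement. Taking $t=\frac98$ and
$r=\frac1{16}$ shows that no point within $\frac1{16}$ of $\frac98z_0$ has a
witness. Finally, $\frac78z_0$ is a witness for itself.
\end{proof}

The next lemma says that we may choose one component of a point freely and use
the other to approach $O$. It needs no information on the number of witnesses,
and this is why our constants do not depend on $\Lambda$.

\begin{lem}\label{lem:move}
Let $z=(x,y)$ satisfy $|z-z_0|\le\frac3{16}$ and $0<\Delta(z)=s\le4\theta$. Let
$0<s'\le s/2$. For every $y'$ with $|y'-y|\le s/2$ there is $x'$ with
$|x'-x|\le Cs$ and $\Delta(x',y')=s'$. The same holds with the roles of the two
components exchanged.
\end{lem}

\begin{proof}
Choose $(\tilde x,\tilde y)\in O$ within $2s$ of $z$, with witness $(\xi,\eta)$.
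By Lemma~\ref{lem:local}, $\frac12<|\xi|<2^{1/\tau}$, and so $|\eta|<2^\tau$.

Put $h=y'-\tilde y$. Then $|h|\le3s$, so $|\xi|^\tau|\eta+h|<1+6s\le e^{6s}$.
Hence $(e^{-6s/\tau}\xi,\eta+h)$ is a witness for $(x'',y')$, where
\[
x''=\tilde x-(1-e^{-6s/\tau})\xi,\qquad|x''-x|\le Cs .
\]
Thus $\Delta(x'',y')=0$, while $\Delta(x,y')\ge s/2$. By continuity, a suitable
$x'$ lies on the segment from $x$ to $x''$.

If instead $x'$ is given, put $h=x'-\tilde x$. Then $|h|\le3s\le6s|\xi|$. Hence
$(\xi+h,e^{-6\tau s}\eta)$ is a witness for $(x',y'')$, where
\[
y''=\tilde y-(1-e^{-6\tau s})\eta,\qquad|y''-y|\le Cs ,
\]
and we finish as before. In both cases the bound
$s\le\min(\tau,1/\tau)/192$ keeps the norm of the first component of the new
witness between $\frac18$ and $8^{1/\tau}$, as is required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Define the \emph{size} of $u_j$ to be $Q_j$ if $j>k_+$, and $D_j$ if $j<k_-$.
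Every size exceeds $\frac14$. By Lemma~\ref{lem:pm}(2) and lacunarity, the other
of the two numbers $D_j$, $Q_j$ is at most $1/K$ times the size. List these
forms as $\phi_1,\phi_2,\dots$, with sizes $L_1\le L_2\le\cdots$. Among any
three of them, two come from the same side of $[k_-,k_+]$. So
$L_{i+2}\ge KL_i\ge\theta^{-2}L_i$, and therefore
$L_i\ge\theta^{-(i-j-1)}L_j$ for $j<i$. It follows that the numbers
$s_i=\min_{j\le i}\theta^{i-j+1}/L_j$ satisfy
\[
s_1\le4\theta,\qquad s_{i+1}\le\theta s_i,\qquad\theta^2\le s_iL_i\le\theta .
\]

We construct points $z_i$ with $\Delta(z_i)=s_i$ and $|z_{i+1}-z_i|\le Cs_i$. By
Lemma~\ref{lem:local} we can take $z_1$ on the segment from $\frac78z_0$ to
$\frac98z_0$. As $\sum Cs_i\le\frac1{16}$, all the $z_i$ will be within
$\frac3{16}$ of $z_0$.

Given $z_i=(x,y)$, suppose that $\phi_i=u_j$ with $j>k_+$. As $y'$ runs over the
closed ball of radius $s_i/2$ about $y$, the values $\phi_i(x,y')$ fill an
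interval of length $s_iL_i$. Choose $y'$ with $\|\phi_i(x,y')\|\ge s_iL_i/2$.
Let $z_{i+1}=(x',y')$ be given by Lemma~\ref{lem:move} with $s'=s_{i+1}$. The
change from $x$ to $x'$ alters $\phi_i$ by at most $Cs_iL_i/K\le s_iL_i/8$. If
$j<k_-$, do the same with the components exchanged.

Let $z=\lim z_i$. Then $|z-z_{i+1}|\le2Cs_{i+1}\le s_i/64$, and $\phi_i$ has
norm at most $2L_i$. So
\[
\|\phi_i(z)\|\ge s_iL_i\bigl(\tfrac12-\tfrac18-\tfrac1{32}\bigr)
\ge\theta^2/4=3\gamma
\]
for every $i$. This proves (3). With Lemma~\ref{lem:pm}(1) and \eqref{eq:basic},
it also gives $N(w)\ge\frac32$ for all $w\equiv z$ with $T_0\le|x_w|\le T_-$ or
$|x_w|\ge T_+$. No $z_i$ lies in the open set $O$, so $z\notin O$. This deals
with the remaining range of $|x_w|$, and proves (1).

Since $\Delta(z)=0$, the point $z$ is a limit of points of $O$. By
Lemma~\ref{lem:local} their witnesses are eventually bounded. They accumulate at
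some $w\equiv z$ with $N(w)\le1$ and $\frac12\le|x_w|\le2^{1/\tau}$. By (1),
$N(w)=1$. In the original norm $|x_w|\ge T_*/2\ge S$, which proves (2).
\end{proof}

\subsection{Elements of $\Sigma$}

We return to the original norms. Let
\[
\cR=\{b\in Y:\liminf_{k\to\infty}\|u_k(0,b)\|\ge3\gamma\}.
\]
This set is not empty. Indeed, starting from $b_0=0$, choose $b_k$ with
$\|u_k(0,b_k)\|=\frac12$ and $|b_k-b_{k-1}|\le1/(2Q_k)$. The limit $b$ has
$\|u_k(0,b)\|\ge\frac12-\frac1{2(K-1)}\ge\frac14$ for all $k$.

It remains to join a given element of $\cR$ to a point of contact.

\begin{thm}\label{thm:one}
If $\delta<\delta_0$, then $1\in\Sigma$.
\end{thm}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:crit} with $\cR_j=\cR$. Let $b\in\cR$,
and choose $k_1$ so that $\|u_k(0,b)\|\ge2\gamma$ for $k\ge k_1$. Let $S\ge T_0$
be so large that $D_kS>\epsilon$ for $k<k_1$. Let $r,\nu>0$ be arbitrary.

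Put $R=R(r)$, as in \eqref{eq:dense}, and $R'=(1+2H/\gamma)R$. Choose
$S'\ge S+R'$ so large that $(T/T')^\tau$ is within $\nu/2$ of $1$ whenever
$T\ge S'$ and $|T-T'|\le R'$. Choose $k_0\ge k_1$ with $Q_k(S')^{-\tau}>\epsilon$
for $k>k_0$. Take $z$ from Theorem~\ref{thm:contact}, with this $k_0$ and with
$S'+R'$ in place of $S$. By \eqref{eq:dense},
\[
(0,b+y^*)\equiv z+(x^*,0)\qquad\text{for some }|x^*|\le R,\ |y^*|\le r .
\]

Let $I$ be the set of $k\in[k_1,k_0]$ with $\|u_k(0,b+y^*)\|<\gamma$. For
$k\in I$, comparison with $(0,b)$ gives $Q_kr>\gamma$, and comparison with $z$
gives $D_kR>\gamma$. Using the vectors of Lemma~\ref{lem:shift}, put
\[
b'=b+y^*+\sum_{k\in I}y_k,\qquad x'=x^*-\sum_{k\in I}x_k .
\]
Then $(0,b')\equiv z+(x',0)$. Summing geometric series gives
$|b'-b|\le(1+2H/\gamma)r$ and $|x'|\le R'$. Since $u_k(x',0)\to0$, we have
$b'\in\cR$. Lemma~\ref{lem:shift} also gives
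\[
\|u_k(0,b')\|\ge\min(\gamma,\tfrac14-\gamma)-\frac{2H}{K-1}
=\frac\gamma2>\epsilon\qquad(k_1\le k\le k_0).
\]

Now let $w\in\Lambda_{b'}$. If $S\le|x_w|\le S'$, then by \eqref{eq:level} some
$k$ has $\ell_k(|x_w|)\le\epsilon$. Our choices force $k_1\le k\le k_0$, so
$N(w)>1$ by \eqref{eq:basic}. If $|x_w|\ge S'$, then $w=w'+(x',0)$ with
$w'\equiv z$ and $|x_{w'}|\ge T_0$, and $N(w)/N(w')$ is within $\nu/2$ of $1$.
Parts (1) and (2) of Theorem~\ref{thm:contact} therefore give
$|F_S(b')-1|<\nu$. As $r$ and $\nu$ were arbitrary, Lemma~\ref{lem:crit}
applies.
\end{proof}

\subsection{The existence of Hall's ray}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
We know that $0\in\Sigma$. By Theorem~\ref{thm:one} and scaling, $\Sigma$
contains every $c\in(0,\infty)$ with $c^{1/(1+\tau)}\delta<\delta_0$. With
Lemma~\ref{lem:closed} and the upper bound of Section~\ref{sec:lat}, this proves
(2).

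If $\delta=0$, it shows that $[0,\infty)\subset\Sigma$. In this case take $b$
with $\|u_k(0,b)\|\ge\frac14$ for all $k$. Since $\min_k\ell_k(T)\to0$,
inequality \eqref{eq:basic} gives $M(b)=\infty$. This proves (1). Part (3)
follows from (1) and Theorem~\ref{thm:unb}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3}]
Let $Y$ be the identity component of the closed group $G(A)$. It is a subspace
of $\R^m$ and is open in $G(A)$. If $Y=0$, then $\cS(A)=\{0\}$ and there is
nothing to prove. Otherwise put $X=\R^n$, $\tau=n/m$ and
\[
\Lambda=\{(q,Aq-p):q\in\Z^n,\ p\in\Z^m,\ Aq-p\in Y\}.
\]
As $G(A)/\Z^m$ is compact, $Y\cap\Z^m$ is a lattice in $Y$, and $Y+\Z^m$ has
finite index in $G(A)$. So $\Lambda$ is a lattice in $X\times Y$, and its
projection is dense in $Y$.

Every $b\in G(A)$ can be moved into $Y$ by an element of $A\Z^n+\Z^m$, and this
does not change $\cM(A,b)$. For $b\in Y$, the points $Aq-p$ outside $Y$ stay at
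a positive distance from $b$, so $\cM(A,b)=M(-b)^m$. Hence
$\cS(A)=\{c^m:c\in\Sigma\}$. Theorem~\ref{thm:4} now gives the first statement
of Theorem~\ref{thm:2}, with $\kappa$ the least value of $(\delta_0/3H)^{m+n}$
for $d\le m+n$.

Suppose that $G(A)=\R^m$. Then $\Lambda$ is unimodular, and the unit ball of
$|\cdot|_T$ has volume independent of $T$, as does its dual. By Minkowski's
first theorem, $\delta$ is bounded above in terms of $m$, $n$ and the norms.
This completes the proof of Theorem~\ref{thm:2}, and the case $m=n=1$ is
Theorem~\ref{thm:1}.

Finally, let $\lambda'(T)$ be the least value of $|v|_T$ for non-zero
$v\in\Lambda$. If $A$ is not badly approximable, then $\liminf\lambda'(T)=0$. If
$A$ is singular, then $\lambda'(T)\to0$. When $\lambda'(T)$ is small,
Minkowski's second theorem makes the last successive minimum of $\Lambda$ large.
The covering radius is then large, and so $\lambda(T)$ is small by
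Lemma~\ref{lem:trans}(1). Thus $\liminf\lambda(T)=0$ in the first case and
$\delta=0$ in the second. Theorem~\ref{thm:3} now follows from
Theorem~\ref{thm:4}.
\end{proof}

\end{document}
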